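\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\mindeg}{mindeg}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Dm}{D_{\mathrm{mat}}}

\title{Optimal bounds for boolean representations\\ of hereditary collections and matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\small
2020 Mathematics Subject Classification: 05E45, 05B35, 05B20, 05D05, 94B35

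\medskip

Keywords: hereditary collection, matroid, boolean matrix, minimum degree, Tur\'an number, stopping redundancy
\end{center}

\begin{abstract}
By a theorem of Rhodes and Silva, a boolean representable hereditary collection is represented by the matrix of all its flats. We determine how many of these rows are needed in the worst case. For $n$ points and rank at most $r \leq \lceil n/2 \rceil$, the answer is $(1+O(n^{-1/2}))\binom{n-1}{r-1}$. With no restriction on the rank, it is asymptotic to $2^n/\sqrt{2\pi n}$. For matroids of rank $r \geq 3$ and corank $k \geq 2$, it is asymptotic to $\frac{2k+2}{2k+1}$ times the Tur\'an number $T(n,r,r-1)$, uniformly in $r$, and the uniform matroid is exactly extremal if $n \geq 10r^3$. The minimum degree of every uniform matroid is shown to be a single-exclusion number. This proves the conjectures of Schwartz--Vardy and Han--Siegel on the stopping redundancy of MDS codes.
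\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper grew out of Izhakian's work on the rank of tropical matrices \cite{Izh}. For a matrix of zeros and ones, it leads to the following definition: a set of columns is \emph{independent} if, together with equally many rows, it can be arranged into a triangular matrix with ones on the diagonal. The independent sets form a hereditary collection $(E,H)$, and the matrix is a \emph{boolean representation} of it. Izhakian and Rhodes began the study of these representations and found one for every matroid \cite{IR1,IR2}.

The general theory is due to Rhodes and Silva \cite{RS1,RS2}. Their main theorem \cite[Theorem 5.8]{RS1} says that if a simple hereditary collection has a boolean representation, then the matrix with one row for each flat is a representation, and it contains every representation without repeated rows. This identifies the largest representation. The size of the smallest one, that is, the least possible number of rows, is denoted by $\mindeg(E,H)$. Rhodes and Silva computed it in some cases of rank 3. In particular, they obtained $\mindeg U_{3,n} = \lfloor (n-1)^2/4 \rfloor$ for $n \geq 6$ from Tur\'an's theorem \cite[Example 8.3]{RS1}.

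They also showed that a flat may be discarded if it is an intersection of other flats. With Kleitman's theorem on union-free families \cite{Kle}, this gives a representation with at most $(1+o(1))\binom{n}{\lfloor n/2 \rfloor}$ rows, where $n = |E|$. We know of no better general bound in the literature, even for matroids.

More can be said about uniform matroids, because a closely related question has been studied in coding theory \cite{SV,HS,HSR}. Write $T_r(n)$ for the Tur\'an number $T(n,r,r-1)$ and $S_r(n)$ for the single-exclusion number $S(n,r-1)$ (see Subsection \ref{ssturan}), and let $k = n-r$. The arguments of those papers give $T_r(n) \leq \mindeg U_{r,n} \leq S_r(n)$. Han, Siegel and Roth \cite{HSR} proved that $S_r(n) \sim T_r(n)$ if $r = o(\sqrt{n})$, and also if $k \to \infty$ with $k = o(\sqrt{n})$. For fixed $k$, they proved that $S_r(n) \leq (\frac{1}{k}+o(1))\binom{n}{k}$.

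Our aim is a form of the theorem of Rhodes and Silva with an asymptotically optimal number of rows. Let $D(n,r)$ be the largest value of $\mindeg$ among the boolean representable hereditary collections with $n$ points and rank at most $r$. Let $\Dm(n,r)$ be its largest value among the matroids with $n$ points and rank $r$. Simplicity is not assumed. The paper is arranged as follows.

Section 2 turns the question into a covering problem and states the known results on Tur\'an numbers that we use.

In Section 3, an exchange argument shows that
$$\mindeg U_{r,n} = S_r(n) \qquad (1 \leq r \leq n).$$

Section 4 deals with arbitrary matroids. We show that $\Dm(n,r)$ lies between $\frac{1}{r}\binom{n}{r-1}$ and $\frac{10}{r}\binom{n}{r-1}$ for $2 \leq r < n$. Theorem \ref{matasym} then gives
$$\Dm(n,r) \sim \mindeg U_{r,n} \sim \frac{2k+2}{2k+1}\,T_r(n)$$
as $n \to \infty$, uniformly for $3 \leq r \leq n-2$. Theorem \ref{matexact} gives the exact equality $\Dm(n,r) = \mindeg U_{r,n}$ for $n \geq 10r^3$.

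Section 5 contains the main result, Theorem \ref{main}: uniformly for $1 \leq r \leq n$,
$$D(n,r) = \bigl(1+O(n^{-1/2})\bigr)\binom{n-1}{\rho-1}, \qquad \rho = \min\{r,\lceil n/2 \rceil\}.$$
Thus the bound obtained from Kleitman's theorem can be halved, and the factor $\frac12$ is best possible. The flats are selected greedily and counted with the exterior algebra inequality of Scott and Wilmer \cite{SW}. The collections that attain the bound are built from the results on uniform matroids.

Section 6 gives two examples. In Section 7 we deduce that the stopping redundancy of an MDS code depends only on its length and minimum distance, as conjectured in \cite{SV}, and that it has the value conjectured in \cite{HS}. We also state there the questions that we leave open.

\section{Preliminaries}

\subsection{Hereditary collections}

Throughout, $E$ is a set with $n \geq 1$ elements, called points. We abbreviate $X \cup \{p\}$ and $X \setminus \{p\}$ to $X+p$ and $X-p$. The set of all subsets of $E$ with at most $j$ points is denoted by $P_j(E)$.

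A \emph{hereditary collection} is a pair $(E,H)$, where $\emptyset \neq H \subseteq 2^E$ and every subset of a member of $H$ belongs to $H$. The members of $H$ are the \emph{independent} sets, and the largest size of an independent set is the \emph{rank}. A set $Z \subseteq E$ is a \emph{flat} if $I+p \in H$ whenever $I \in H$, $I \subseteq Z$ and $p \in E \setminus Z$. The set $\Fl(E,H)$ of flats contains $E$ and is closed under intersection. Hence every $X \subseteq E$ lies in a least flat $\Cl X$.

For matroids these are the usual notions, and we use the basic facts in \cite{Oxl} freely. The \emph{cocircuits} of a matroid are the complements of its hyperplanes, or equivalently the circuits of its dual. The uniform matroid $U_{r,n}$ is $(E,P_r(E))$. Its flats are $E$ and the members of $P_{r-1}(E)$.

\subsection{Boolean matrices}

We identify a row of a boolean matrix with column set $E$ with its set of zeros. Repeated rows and the order of the rows do not affect independence, so we identify the matrix with a family $\Z \subseteq 2^E$. Borrowing a term from \cite{HS}, we say that a set $Z$ \emph{covers} a set $Y$ if
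$$|Y \setminus Z| = 1.$$
A family covers $Y$ if one of its members does.

\begin{lemma}\label{indep}
A set $X$ of columns of $\Z$ is independent if and only if $\Z$ covers every nonempty subset of $X$.
\end{lemma}

\begin{proof}
Independence means that there are an enumeration $x_1,\ldots,x_m$ of $X$ and $Z_1,\ldots,Z_m \in \Z$ such that $x_i \notin Z_i$, and $x_j \in Z_i$ for $j > i$. In that case, a nonempty $Y \subseteq X$ is covered by $Z_i$, where $i$ is least with $x_i \in Y$. For the converse, choose $Z_1$ with $X \setminus Z_1 = \{x_1\}$, then $Z_2$ with $(X-x_1) \setminus Z_2 = \{x_2\}$, and so on.
\end{proof}

The next result is a reformulation of \cite[Theorem 5.8]{RS1}. We give the proof because we do not assume simplicity.

\begin{proposition}\label{crit}
The following conditions are equivalent for a hereditary collection $(E,H)$ and $\Z \subseteq 2^E$:
\begin{itemize}
\item[(i)] $\Z$ is a boolean representation of $(E,H)$;
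\item[(ii)] $\Z \subseteq \Fl(E,H)$ and $\Z$ covers every nonempty member of $H$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii). The second assertion follows from Lemma \ref{indep}. Let $Z \in \Z$, let $I \in H$ with $I \subseteq Z$, and let $p \notin Z$. A nonempty subset of $I+p$ is covered by $Z$ if it contains $p$, and belongs to $H$ otherwise. Hence $\Z$ covers all these subsets and $I+p \in H$. Thus $Z$ is a flat.

(ii) $\Rightarrow$ (i). By Lemma \ref{indep}, the members of $H$ are independent sets of columns. Conversely, let $X \neq \emptyset$ be an independent set of columns, and take $Z \in \Z$ with $X \setminus Z = \{p\}$. By induction on $|X|$, we have $X-p \in H$. Since $Z$ is a flat, $X \in H$.
\end{proof}

It is sometimes convenient to pass to complements. Given $\C \subseteq 2^E$, we call $W \subseteq E$ \emph{stable} (for $\C$) if no $C \in \C$ satisfies $|C \setminus W| = 1$. So a stable set that contains all but at most one point of $C \in \C$ contains $C$. If $\C$ consists of the complements of the members of $\Z$, then $W$ is stable if and only if $\Z$ does not cover $E \setminus W$.

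\subsection{Tur\'an systems}\label{ssturan}

Let $1 \leq r \leq n$, and consider a family of $(r-1)$-subsets of $E$, called \emph{blocks}. It is a \emph{Tur\'an system} if every $r$-subset of $E$ contains a block. It is a \emph{single-exclusion system} \cite{HS} if it covers every nonempty member of $P_r(E)$. The least sizes of such systems are denoted by $T_r(n)$ and $S_r(n)$, respectively. A block covers an $r$-set exactly when it is contained in it, so $T_r(n) \leq S_r(n)$.

Part (i) of the next theorem is a double count. Part (iii) sharpens the constant in a theorem of Pikhurko \cite{Pik}.

\begin{theorem}\label{turan}
Let $2 \leq r \leq n$, $k = n-r$ and $N = \binom{n}{r-1}$. Then:
\begin{itemize}
\item[(i)] $T_r(n) \geq N/r$;
\item[(ii)] $T_r(n) \geq \frac{k+1}{k+2}\cdot\frac{N}{r-1}$ {\rm (de Caen \cite{dC})};
\item[(iii)] $T_r(n) \leq \frac{4N}{r+1}$ {\rm (Gao, Kuang, Pikhurko and Wang \cite[Theorem 1.1]{GKPW})};
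\item[(iv)] $T_r(n) \sim \frac{1}{k+1}\binom{n}{k}$ if $k$ is fixed and $n \to \infty$ {\rm (R\"odl \cite{Rod})}.
\end{itemize}
\end{theorem}

We also need Pippenger's form of a theorem of Frankl and R\"odl.

\begin{theorem}\label{nibble}
{\rm \cite[Theorem 4.7.1]{AS}}
For all $h \geq 2$ and $\varepsilon > 0$ there is $\gamma > 0$ with the following property. Suppose that an $h$-uniform hypergraph on $v$ vertices is regular of degree $\Delta \geq 1$, and that any two distinct vertices lie in at most $\gamma\Delta$ common edges. Then its vertex set is a union of at most $(1+\varepsilon)v/h$ edges.
\end{theorem}

\section{Uniform matroids}

By Proposition \ref{crit}, the single-exclusion systems are the representations of $U_{r,n}$ that consist of hyperplanes. We show that nothing is gained by allowing smaller flats. Replacing rows by rows of minimum weight was considered in \cite[Section IV]{HSR}. The point of the proof below is that one new row suffices for each old row.

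\begin{theorem}\label{uniform}
For all $1 \leq r \leq n$, we have $\mindeg U_{r,n} = S_r(n)$.
\end{theorem}

\begin{proof}
Among the representations $\Z$ of $U_{r,n}$ of minimum size, choose one for which $\sum_{Z \in \Z}|Z|$ is largest. Note that $E \notin \Z$, since $E$ covers nothing. It suffices to show that all members of $\Z$ have $r-1$ points.

Suppose that $Z \in \Z$ and $|Z| \leq r-2$. Let $x \in E \setminus Z$. Then $Z+x$ is a flat, but by the choice of $\Z$, replacing $Z$ by $Z+x$ does not give a representation. Hence some nonempty $Y_x \in P_r(E)$ is covered neither by $Z+x$ nor by $\Z \setminus \{Z\}$. This set must be covered by $Z$. As it is not covered by $Z+x$, we get
$$Y_x \setminus Z = \{x\}.$$
Now take distinct $x,y \in E \setminus Z$ and let $Y = Y_x \cup Y_y$. Then $Y \setminus Z = \{x,y\}$, so $|Y| \leq r$ and $Z$ does not cover $Y$. For any other $Z' \in \Z$, we have
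$$Y \setminus Z' = (Y_x \setminus Z') \cup (Y_y \setminus Z').$$
Neither set on the right is a singleton, so their union is not a singleton. Thus $\Z$ does not cover $Y$, a contradiction.
\end{proof}

For small corank we need a better lower bound than $T_r(n)$. We claim no novelty for the following count (compare \cite[Section III]{HSR}).

\begin{proposition}\label{unilow}
If $2 \leq r \leq n$ and $k = n-r$, then $S_r(n) \geq \frac{2}{2k+1}\binom{n}{k}$.
\end{proposition}

\begin{proof}
Take a single-exclusion system. Let each $r$-set divide a unit weight equally among the blocks that it contains. A block $Y$ lies in $k+1$ sets of size $r$. It is also covered by some other block $Z$, and the $r$-set $Y \cup Z$ gives it weight at most $\frac12$. Hence every block receives at most $k+\frac12$, while the total weight is $\binom{n}{k}$.
\end{proof}

\section{Representation of matroids}

In this section $(E,H)$ is a matroid of rank $r$, with $2 \leq r < n$. We write
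$$k = n-r, \qquad N = \binom{n}{r-1}, \qquad N' = \binom{n}{r-2} = \frac{r-1}{k+2}\,N.$$
If $B \in H$ and $y \in B$, then $\Cl(B-y)$ covers every subset of $B$ that contains $y$. This will be used repeatedly.

\subsection{A bound for all ranks}

The closures of the blocks of a Tur\'an system cover all the bases. For the other independent sets, we use the classical partition given by internal activity, or by a shelling \cite{Cra,Bjo}: each basis $B$ has a subset $R(B)$ such that the intervals
$$[R(B),B] = \{ Y \mid R(B) \subseteq Y \subseteq B \}$$
partition $H$. Let $B_0$ be the unique basis with $R(B_0) = \emptyset$. For an independent $(r-1)$-set $I$, let $R_I = R(B)$, where $I \in [R(B),B]$.

\begin{lemma}\label{interval}
Fix a Tur\'an system. A family of flats represents $(E,H)$ provided that it contains:
\begin{itemize}
\item[(a)] $\Cl I$, for each independent block $I$;
\item[(b)] a flat $Z$ with $I \setminus Z = \{y\}$ for some $y \in R_I$, for each independent block $I$ with $R_I \neq \emptyset$;
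\item[(c)] $\Cl(B_0-y)$, for each $y \in B_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\emptyset \neq Y \in [R(B),B]$. If $B = B_0$, a flat from (c) covers $Y$. Otherwise $R(B) \neq \emptyset$, and we choose a block $I = B-x$. If $x \in Y$, then $\Cl I$ covers $Y$. If $x \notin Y$, then $R(B) \subseteq Y \subseteq I \subseteq B$. Hence $R_I = R(B)$, and the flat given by (b) covers $Y$. Now apply Proposition \ref{crit}.
\end{proof}

\begin{theorem}\label{matorder}
For $2 \leq r < n$,
$$\frac{1}{r}\binom{n}{r-1} \leq T_r(n) \leq S_r(n) \leq \Dm(n,r) \leq 2T_r(n)+r \leq \frac{10}{r}\binom{n}{r-1}.$$
\end{theorem}

\begin{proof}
The first three inequalities come from Subsection \ref{ssturan} and Theorem \ref{uniform}. The fourth follows from Lemma \ref{interval}, taking $Z = \Cl(I-y)$ in (b). The last follows from Theorem \ref{turan}(iii) and $N \geq \binom{r+1}{2} \geq r^2/2$.
\end{proof}

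Matroids of rank 1 need one row and those of rank $n$ need $n$ rows. So the largest minimum degree of a matroid on $n$ points has order $2^n/n^{3/2}$.

\subsection{Large corank}

When $k$ is large, the factor 2 in Theorem \ref{matorder} can be removed. For most blocks, either the flat in (a) or the flat in (b) can be shared with many other blocks. We begin with an elementary count.

\begin{lemma}\label{cocirc}
A matroid of rank $t \geq 1$ has at most $\binom{t+c-1}{c}$ cocircuits of size at most $c$.
\end{lemma}

\begin{proof}
We use induction on $t+c$, the case $c = 0$ being trivial. Let $e$ be a point that is not a loop, and consider the cocircuits of size at most $c$. Those avoiding $e$ are cocircuits of the contraction by $e$, so there are at most $\binom{t+c-2}{c}$ of them (none if $t = 1$). If $e$ is a coloop, only one cocircuit contains it. Otherwise, removing $e$ from those that contain it gives distinct cocircuits of size at most $c-1$ in the deletion of $e$, which has rank $t$. In both cases at most $\binom{t+c-2}{c-1}$ contain $e$, and we add the two bounds.
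\end{proof}

\begin{proposition}\label{largek}
If $r \geq 3$ and $k \geq 2$, then
$$\Dm(n,r) \leq \left(1+O\left(\frac{\log k}{\sqrt{k}}\right)\right)T_r(n),$$
where the implied constant is absolute.
\end{proposition}

\begin{proof}
Write $T = T_r(n)$, $c = \lfloor\sqrt{k}\rfloor$ and $Q = \binom{r+c-1}{c}$. Since $r \geq 3$ and $N/r \leq T$, we have
\begin{equation}\label{Qbound}
r \leq Q \leq \frac{c+1}{r}\binom{r+c}{r-1} = (c+1)\,\frac{N}{r}\prod_{i=1}^{r-1}\frac{c+1+i}{k+1+i} \leq \frac{(c+3)^3}{k^2}\,T.
\end{equation}

Call an independent $(r-1)$-set $I$ \emph{exceptional} if $|R_I| < (r-1)/2$. The sum of $|I \setminus R_I|$ over all independent $(r-1)$-sets $I$ counts the pairs $J \subset I$ in a common interval with $|J| = r-2$. Each independent $(r-2)$-set occurs in exactly two such pairs, so the sum is at most $2N'$. Hence there are at most $4N'/(r-1) = 4N/(k+2)$ exceptional sets.

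Apply a uniformly random permutation of $E$ to a Tur\'an system with $T$ blocks. The expected number of exceptional blocks is at most $4T/(k+2)$. Independently of this, select each $(r-1)$-subset of $E$ with probability
$$p = \min\left\{1,\frac{2\log k}{c(r-1)}\right\},$$
all selections being independent. We start with the following flats: the closures of the selected sets, the hyperplanes whose complements have at most $c$ points, and the $r$ flats in (c). By Lemma \ref{cocirc}, their expected number is at most $pN+Q+r$.

Next, for each independent block $I$, we add whatever is still required by (a) and (b). This is at most two flats. If $|E \setminus \Cl I| \leq c$, then (a) already holds and at most one flat is added.

Suppose that $|E \setminus \Cl I| > c$ and $I$ is not exceptional. There are at least $c(r-1)/2$ sets $I-y+x$ with $y \in R_I$ and $x \notin \Cl I$. The closure of any of them satisfies (b), because $I+x$ is a basis. The probability that none is selected is at most $(1-p)^{c(r-1)/2} \leq 1/k$. Outside this event, again at most one flat is added.

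By Lemma \ref{interval} we obtain a representation, of expected size at most
$$T+\frac{4T}{k+2}+\frac{T}{k}+pN+Q+r.$$
The result follows from (\ref{Qbound}) and $pN \leq prT \leq 3T(\log k)/c$.
\end{proof}

\subsection{Fixed corank}

The proof of Proposition \ref{unilow} suggests that rows should be used in pairs, with each pair covering $2k+1$ sets of size $r$. We carry this out in every matroid.

\begin{proposition}\label{fixedk}
If $k \geq 2$ is fixed and $n \to \infty$, then
$$\Dm(n,n-k) \leq \left(\frac{2}{2k+1}+o(1)\right)\binom{n}{k}.$$
\end{proposition}

\begin{proof}
All matroid terms in this proof refer to the dual of $(E,H)$, which has rank $k$. Its spanning sets are the complements of the members of $H$. By Proposition \ref{crit}, it suffices to find a family $\C$ of circuits, of the stated size, for which $E$ is the only stable spanning set.

We may assume that the dual is simple. Indeed, let $E'$ contain one point from each parallel class. Put into $\C$ the loops and the circuits $\{e,e'\}$ with $e \notin E'$ and $e' \in E'$. These are at most $n$ circuits. If $W$ is stable and spanning, then $W \cap E'$ is spanning, and $E' \subseteq W$ implies $W = E$. So it remains to solve the problem for the restriction to $E'$, which is simple of rank $k$ and has at most $n$ points.

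Let $q = \lfloor\sqrt{n}\rfloor$, and choose $q$ disjoint $q$-subsets of $E$, called \emph{groups}. A $k$-set is \emph{transversal} if its points lie in $k$ different groups. Only $O(n^{k-1/2})$ of the $k$-sets are not transversal. Let $X$ be a transversal $k$-set, and let $a,b$ be distinct points of one group disjoint from $X$. The \emph{tile} determined by $X$ and $\{a,b\}$ consists of the $2k+1$ sets of size $k$ contained in $X+a$ or in $X+b$.

The tiles are the edges of a $(2k+1)$-uniform hypergraph whose vertices are the transversal $k$-sets. By symmetry it is regular, of degree at least $(q-k)\binom{q}{2}$, which has order $n^{3/2}$. Two distinct members of a tile determine at least $k+1$ of the $k+2$ points of $X+a+b$, so they lie in $O(n)$ common tiles. By Theorem \ref{nibble}, we can choose $(\frac{1}{2k+1}+o(1))\binom{n}{k}$ tiles whose union contains every transversal $k$-set.

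For each chosen tile that contains a basis, we put two circuits into $\C$ so that
\begin{equation}\label{tile}
\mbox{every stable set containing a basis from the tile contains } X+a+b.
\end{equation}
Note that if a $(k+1)$-set contains a basis $A$ and a circuit $C \in \C$, then $C$ contains the point of this set outside $A$. Hence a stable set containing $A$ contains the whole $(k+1)$-set.

If $X$ is a basis, we take the fundamental circuits of $a$ and $b$ with respect to $X$. A stable set containing a basis from the tile then contains $X+a$ or $X+b$. It therefore contains $X$, and so both $a$ and $b$.

If $X$ is not a basis, we may assume that $X+a$ is spanning. We take a circuit $C \subseteq X$ and a circuit $C'$ with $b \in C' \subseteq X+a+b$. Let $W$ be stable. If $W$ contains a basis inside $X+a$, then it contains $X+a$ because of $C$, and then $b$ because of $C'$. If $W$ contains a basis inside $X+b$, then it contains $X+b$ because of $C$. In this case $b$ is not spanned by $X$, so $a \in C'$ and therefore $a \in W$. This proves (\ref{tile}).

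Finally, fix a basis $A_0$ and put its $n-k$ fundamental circuits into $\C$. For each basis $A$ that is not transversal, add also the fundamental circuits with respect to $A$ of the points of $A_0 \setminus A$. These are $O(n^{k-1/2})$ further circuits, so $\C$ has the required size.

Let $W$ be stable and spanning. If $W$ contains a basis that is not transversal, then it contains $A_0$, and so $W = E$. If $W$ contains a transversal basis, then by (\ref{tile}) it contains a spanning set $X+a+b$. By simplicity, $\{a,b\}$ extends to a basis inside this set. That basis is not transversal, so again $W = E$.
\end{proof}

\begin{theorem}\label{matasym}
As $n \to \infty$, uniformly for $3 \leq r \leq n-2$, both $\Dm(n,r)$ and $\mindeg U_{r,n}$ are equal to
$$(1+o(1))\,\frac{2k+2}{2k+1}\,T_r(n).$$
\end{theorem}

\begin{proof}
Let $\varepsilon > 0$. By Theorems \ref{uniform} and \ref{matorder} and Proposition \ref{largek}, there is $K$ such that both quantities are within a factor $1 \pm \varepsilon$ of $\frac{2k+2}{2k+1}T_r(n)$ whenever $k > K$. For each of the finitely many $k$ with $2 \leq k \leq K$, Propositions \ref{unilow} and \ref{fixedk} show that both are asymptotic to $\frac{2}{2k+1}\binom{n}{k}$. Now apply Theorem \ref{turan}(iv).
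\end{proof}

\subsection{An exact result}

\begin{theorem}\label{matexact}
If $r \geq 2$ and $n \geq 10r^3$, then $\Dm(n,r) = \mindeg U_{r,n}$.
\end{theorem}

\begin{proof}
Fix a single-exclusion system $\Sy$ with $S = S_r(n)$ blocks. By Theorem \ref{uniform}, we must represent the given matroid with at most $S$ flats. Let $\delta$ be the proportion of $r$-sets that are dependent. Move the matroid by a uniformly random permutation of $E$, keeping $\Sy$ fixed, and call the result $(E,H)$. Put
$$\Z = \{ \Cl I \mid I \in \Sy \cap H \}, \qquad w = S-|\Z|.$$
The family $\Z$ covers every basis. We compare the saving $w$ with the number of flats needed to complete $\Z$.

Choose one independent block spanning each member of $\Z$, so that $w$ blocks are not chosen. A dependent $r$-set $X$ contains at most one chosen block, because all its independent $(r-1)$-subsets have closure $\Cl X$. Let $j(X)$ be the number of blocks contained in $X$. Every block lies in $k+1$ sets of size $r$, so
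$$(k+1)w \geq \sum_{|X| = r,\; X \notin H} (j(X)-1).$$
The average of $j(X)$ over all $r$-sets is $rS/N$. There are $(k+1)N/r$ such sets, and each is dependent with probability $\delta$. Using $S \geq T_r(n)$, Theorem \ref{turan}(ii) and $n \geq 10r^3$, we obtain
\begin{equation}\label{saving}
\Ex w \geq \delta\left(S-\frac{N}{r}\right) \geq \delta\,\frac{k+2-r}{r(r-1)^2}\,N' \geq 10\,\delta N'.
\end{equation}
Note also that $|P_{r-2}(E)| \leq 2N'$.

Suppose first that $\delta \geq \frac12$. Adding the closures of all members of $P_{r-2}(E)$ turns $\Z$ into a representation. By (\ref{saving}), some permutation gives $w \geq 2N'$, and we are done.

Suppose now that $\delta < \frac12$. Let $u$ be the number of nonempty independent sets not covered by $\Z$. Adding one flat for each of them gives a representation with at most $S-w+u$ members. By (\ref{saving}), it suffices to prove that $\Ex u \leq 10\,\delta N'$.

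If $1 \leq |Y| \leq r-2$, fix a block $I$ that covers $Y$. The $r$-set $Y \cup I$ is a basis with probability $1-\delta$, and then $\Cl I \in \Z$ covers $Y$. So these sets contribute at most $2\delta N'$ to $\Ex u$.

An independent $(r-1)$-set $Y$ that is not a block is always covered: a basis containing $Y$ contains a block, and that block omits a point of $Y$.

It remains to consider the blocks $Y$. Let $d = d(Y)$ be the number of points $x \notin Y$ such that $Y+x$ contains a block other than $Y$. Since $\Sy$ covers $Y$, we have $d \geq 1$. If $Y$ is independent and not covered by $\Z$, then all these $d$ points lie in $\Cl Y$.

Put $\eta = |\Cl Y \setminus Y|/(k+1)$ if $Y \in H$, and $\eta = 0$ otherwise. Then $\Ex\eta \leq \delta$, and $\eta$ depends only on the preimage of $Y$ under the permutation. Conditionally on this preimage, the probability that $Y$ is independent and not covered is at most $\eta^d$. If $Y \in H$, then every basis meets $E \setminus \Cl Y$, whence
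$$\frac12 < 1-\delta \leq \frac{r\,|E \setminus \Cl Y|}{n} \leq r(1-\eta).$$
Since $d\eta^{d-1} \leq 1+\eta+\cdots+\eta^{d-1} \leq 1/(1-\eta)$, it follows that
$$\Ex(\eta^d) \leq \frac{2r\delta}{d} \leq \frac{4r\delta}{d+1}.$$
Each of the $r-1$ subsets of $Y$ of size $r-2$ lies in at most $d(Y)+1$ blocks. Therefore
$$(r-1)\sum_{Y \in \Sy}\frac{1}{d(Y)+1} = \sum_{|J| = r-2}\ \sum_{J \subset Y \in \Sy}\frac{1}{d(Y)+1} \leq N'.$$
So the blocks contribute at most $\frac{4r}{r-1}\delta N' \leq 8\delta N'$ to $\Ex u$, as required.
\end{proof}

\section{Representation of hereditary collections}

We now turn to arbitrary boolean representable collections. Write
$$b_\ell = \binom{n-1}{\ell-1}, \qquad \sigma_t = b_1+\cdots+b_t,$$
with $b_\ell = 0$ for $\ell \leq 0$ and $\sigma_0 = 0$. If $\rho = \min\{r,\lceil n/2 \rceil\}$, then $b_\rho$ is the largest of $b_1,\ldots,b_r$.

We use the following LYM inequality of Scott and Wilmer.

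\begin{theorem}\label{lym}
{\rm \cite[Section 2.4]{SW}}
Let $V$ be a real vector space of dimension $d$. Let $u_1,\ldots,u_m$ be homogeneous elements of the exterior algebra $\bigwedge V$, of degrees $a_1,\ldots,a_m$, none of which lies in the ideal generated by the others. Then $\sum_{i=1}^m \binom{d}{a_i}^{-1} \leq 1$.
\end{theorem}

The passage from sets to subspaces in the next proof follows Lov\'asz \cite{Lov} and F\"uredi \cite{Fur}.

\begin{lemma}\label{pairs}
Let $I_i \subset Y_i \subseteq E$ with $|Y_i \setminus I_i| = 1$ for $i = 1,\ldots,m$. Suppose that $|Y_1| \geq \cdots \geq |Y_m|$ and that $|Y_j \setminus I_i| \geq 2$ whenever $i < j$. Then
$$\sum_{i=1}^m \frac{1}{b_{|Y_i|}} \leq 1.$$
\end{lemma}

\begin{proof}
Let $V \subset \mathbb{R}^E$ be the space of vectors with coordinate sum zero, so that $\dim V = n-1$. For nonempty $X \subseteq E$, the vectors of $V$ supported in $X$ form a subspace $V_X$ of dimension $|X|-1$. Let $w_X$ be the wedge product of a basis of $V_X$. Then $w_X \wedge w_{X'} = 0$ if and only if $V_X \cap V_{X'} \neq 0$, that is, if and only if $|X \cap X'| \geq 2$. Putting $u_i = w_{Y_i}$ and $v_i = w_{E \setminus I_i}$, we get
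$$u_i \wedge v_i \neq 0, \qquad u_j \wedge v_i = 0 \quad (i < j).$$

Suppose that one of the $u_i$ lies in the ideal generated by the others. Comparing degrees, we find a nontrivial linear combination $\sum \lambda_iu_i$ of elements of one degree that lies in the ideal generated by the $u_j$ of smaller degree. Let $i$ be least with $\lambda_i \neq 0$. Every other $u_j$ occurring in this relation has $j > i$. Multiplying by $v_i$ gives $\lambda_iu_i \wedge v_i = 0$, a contradiction. Hence Theorem \ref{lym} applies.
\end{proof}

\begin{proposition}\label{upper}
Let $1 \leq s \leq r \leq n$ and $\rho = \min\{r,\lceil n/2 \rceil\}$. Then
$$D(n,r) \leq b_\rho+\sigma_{s-1}+\frac{4\sigma_r}{s}.$$
If $s = r$, the last term may be omitted.
\end{proposition}

\begin{proof}
Let $(E,H)$ be boolean representable of rank at most $r$. By Proposition \ref{crit}, every nonempty $Y \in H$ is covered by a flat, so it has a point $p$ with $p \notin \Cl(Y-p)$.

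We choose flats $Z_1,Z_2,\ldots$ as follows. At step $i$, consider the pairs $(Y,p)$ such that $Y \in H$ is covered by none of $Z_1,\ldots,Z_{i-1}$ and $p \in Y \setminus \Cl(Y-p)$. Take such a pair $(Y_i,p_i)$ with $|Y_i|$ as large as possible and, subject to this, with $|\Cl(Y_i-p_i)|$ as small as possible. Put
$$I_i = Y_i-p_i, \qquad Z_i = \Cl I_i.$$
Since $Z_i$ covers $Y_i$, the process ends with distinct flats $Z_1,\ldots,Z_m$ that represent $(E,H)$. By construction, $|Y_1| \geq \cdots \geq |Y_m|$, and
\begin{equation}\label{g1}
Z_i \mbox{ does not cover } Y_j \mbox{ if } i < j.
\end{equation}
We claim that
\begin{equation}\label{g2}
i < j \mbox{ and } |Y_j \setminus I_i| \leq 1 \quad \Longrightarrow \quad Y_j \subseteq Z_i \mbox{ and } |Y_j| < |Y_i|.
\end{equation}
Indeed, $|Y_j \setminus Z_i| \leq 1$, so $Y_j \subseteq Z_i$ by (\ref{g1}). Hence $Z_j \subseteq Z_i$, and the inclusion is proper because $p_j \notin Z_j$. The pair $(Y_j,p_j)$ was available at step $i$, so $|Y_j| = |Y_i|$ would contradict the choice made there. This proves (\ref{g2}).

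We divide the indices into three classes. An index $i$ is \emph{small} if $|Y_i| < s$. It is \emph{bad} if there is $j > i$ with $|Y_j| \geq s$ and $|Y_j \setminus I_i| \leq 1$. All other indices are \emph{good}.

The good indices satisfy the hypotheses of Lemma \ref{pairs}, so there are at most $b_\rho$ of them. By (\ref{g2}), the lemma also applies to the set of all indices with $|Y_i| = \ell$, for any fixed $\ell$. Hence there are at most $\sigma_{s-1}$ small indices.

By (\ref{g2}), a bad index $i$ has $s < |Y_i| \leq r$. In particular, there are none if $s = r$. Fix $\ell$, and for each bad $i$ with $|Y_i| = \ell$ choose an index $j(i)$ as in the definition. Let
$$X_i = I_i \cup Y_{j(i)}.$$
Then $I_i \subseteq X_i \subseteq Z_i$ by (\ref{g2}), and $|X_i|$ is $\ell-1$ or $\ell$. Assign to $i$ the sets $X_i-q$ with $q \in Y_{j(i)}$. There are at least $s$ of them.

We show that no set is assigned to two of these indices. Suppose that $X_i-q = X_{i'}-q'$, where $q \in Y_{j(i)}$ and $q' \in Y_{j(i')}$. Then $X_i-q \subseteq Z_{i'}$, so $Y_{j(i)} \setminus Z_{i'} \subseteq \{q\}$. Since $|Y_{j(i)}| < \ell = |Y_{i'}|$, we have $i' < j(i)$, and (\ref{g1}) forces $q \in Z_{i'}$. Therefore $X_i \subseteq Z_{i'}$, and so $Z_i \subseteq Z_{i'}$. By symmetry $Z_i = Z_{i'}$, whence $i = i'$.

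It follows that the number of bad indices with $|Y_i| = \ell$ is at most
$$\frac{1}{s}\left(\binom{n}{\ell-1}+\binom{n}{\ell-2}\right) = \frac{b_\ell+2b_{\ell-1}+b_{\ell-2}}{s}.$$
Summing over $\ell \leq r$ gives at most $4\sigma_r/s$ bad indices.
\end{proof}

For the lower bound, we construct a collection in which almost every $(r-1)$-set avoiding a fixed point occurs in every representation.

\begin{proposition}\label{lower}
If $3 \leq r \leq n-1$, then
$$D(n,r) \geq \left(1-\frac{10}{n-r+1}\right)\binom{n-1}{r-1}.$$
\end{proposition}

\begin{proof}
Fix $e \in E$ and let $E' = E-e$. Take a single-exclusion system on $E'$ with $S_{n-r+1}(n-1)$ blocks of size $n-r$, and let $\C$ consist of their complements in $E'$. The members of $\C$ have $r-1$ points, and
\begin{equation}\label{spread}
\mbox{$E'$ is the only stable subset of $E'$ with at least $r-2$ points.}
\end{equation}
Theorem \ref{matorder} gives $|\C| \leq \frac{10}{n-r+1}\binom{n-1}{r-1}$.

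Let $\A$ be the family of the $(r-1)$-subsets of $E'$ that do not belong to $\C$. Let $(E,H)$ be the collection represented by $\A \cup P_{r-2}(E)$. By Lemma \ref{indep}, $H$ consists of the members of $P_{r-1}(E)$ and the $r$-sets that contain a member of $\A$. It suffices to show that every representation of $(E,H)$ contains $\A$.

Let $A \in \A$. Then $A+e \in H$, so every representation contains a flat $Z$ that covers $A+e$. In particular, $Z \neq E$.

Suppose that $e \in Z$. Then $Z-e$ is a proper subset of $E'$ with at least $r-2$ points. By (\ref{spread}), there is $C \in \C$ such that $C \setminus Z$ is a single point $x$. The set $C-x+e$ has $r-1$ points, so it is an independent subset of $Z$. Since $Z$ is a flat, we get $C+e \in H$. But $C+e$ is an $r$-set containing no member of $\A$, a contradiction.

Hence $e \notin Z$ and $A \subseteq Z$. If $Z$ had a further point $x$, then $A+x \in H$ would give $A+x+e \in H$, which has too many points. Therefore $Z = A$.
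\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
There is an absolute constant $K$ with the following property. Let $1 \leq r \leq n$ and $\rho = \min\{r,\lceil n/2 \rceil\}$. For a hereditary collection $(E,H)$ with $n$ points and rank at most $r$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $(E,H)$ is boolean representable;
\item[(ii)] $(E,H)$ is represented by at most $(1+\frac{K}{\sqrt{n}})\binom{n-1}{\rho-1}$ of its flats.
\end{itemize}
Moreover, some boolean representable collection with $n$ points and rank at most $r$ needs at least $(1-\frac{20}{n})\binom{n-1}{\rho-1}$ rows.
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (i) is clear.

(i) $\Rightarrow$ (ii). By enlarging $K$, we may assume that $n$ is large. We apply Proposition \ref{upper}. The ratio $b_\ell/b_{\ell+1} = \ell/(n-\ell)$ increases with $\ell$, and is at most $\frac12$ for $\ell \leq n/3$.

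If $r \leq \sqrt{n}$, take $s = r$. The only error term is $\sigma_{r-1} = O(r/n)\,b_r$.

If $\sqrt{n} < r \leq n/3$, take $s = \lceil r/2 \rceil$. Then $\sigma_{s-1} \leq 2^{s-r}b_r$ and $\sigma_r \leq 2b_r$, so the error is $O(b_r/r)$.

If $r > n/3$, take $s = \lceil n/6 \rceil$. Then $\sigma_{s-1} \leq 2^{s-\lfloor n/3 \rfloor}b_\rho$. The quotient $\sigma_t/b_t$ increases with $t$, because the ratios $b_\ell/b_{\ell+1}$ do. Using this if $r \leq \lceil n/2 \rceil$, and $\sigma_r \leq 2^{n-1}$ otherwise, we get
$$\frac{\sigma_r}{b_\rho} \leq \frac{2^{n-1}}{b_{\lceil n/2 \rceil}} = O(\sqrt{n}).$$
Thus in all three cases the error is $O(b_\rho/\sqrt{n})$.

For the last assertion, if $\rho \geq 3$ we apply Proposition \ref{lower} with $\rho$ in place of $r$, noting that $n-\rho+1 \geq n/2$. If $\rho \leq 2$ we take $U_{\rho,n}$, since $T_1(n) = 1$ and $T_2(n) = n-1$.
\end{proof}

Taking $r = n$ and using Stirling's formula, we obtain:

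\begin{corollary}
The largest minimum degree of a boolean representable hereditary collection on $n$ points is $(1+O(n^{-1/2}))\,2^n/\sqrt{2\pi n}$.
\end{corollary}

The collections of Proposition \ref{lower} contain $P_{r-1}(E)$. So for $\rho \geq 3$ the bound remains asymptotically optimal among simple collections, and even among the paving collections of \cite{RS1}.

\section{Examples}

\begin{example}
A representation of a uniform matroid of minimum degree need not consist of hyperplanes.
\end{example}

The family $\{12,34,35,45,1\}$ represents $U_{3,5}$. It has minimum size, by Theorem \ref{uniform} and the value $S_3(5) = 5$ from \cite{HS}. The only independent set covered by the flat $1$ and by no other member is $12$. Hence $1$ can be enlarged to $13$, $14$ or $15$, but not to $12$. This illustrates the proof of Theorem \ref{uniform}, which shows that at most one enlargement of a small flat can fail.

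\begin{example}
In rank 3, general collections can need about twice as many rows as any matroid. For $n \geq 270$,
$$\Dm(n,3) = \left\lfloor \frac{(n-1)^2}{4} \right\rfloor, \qquad \binom{n-2}{2} \leq D(n,3) \leq \binom{n-1}{2}+n.$$
\end{example}

The equality follows from Theorem \ref{matexact} and \cite[Example 8.3]{RS1}. The upper bound is Proposition \ref{upper} with $s = r = 3$. For the lower bound, let $\C$ in the proof of Proposition \ref{lower} be the edge set of a tree with vertex set $E'$. Then (\ref{spread}) holds, and $|\A| = \binom{n-1}{2}-(n-2) = \binom{n-2}{2}$.

\section{Additions}

\subsection{MDS codes}

Let $L$ be a linear code of length $n$ and minimum distance $d \geq 2$. A parity-check matrix for $L$ is a matrix whose rows span the dual code. A \emph{stopping set} is a nonempty set of columns in which no row has exactly one nonzero entry. The \emph{stopping redundancy} of $L$ is the least number of rows in a parity-check matrix with no stopping set of size less than $d$ \cite{SV}. The code is \emph{MDS} if its dimension is $n-d+1$.

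Schwartz and Vardy \cite{SV} conjectured that the stopping redundancy of an MDS code depends only on $n$ and $d$. Han and Siegel \cite{HS} proved that it is at most $S_{d-1}(n)$ and conjectured equality. This was proved in \cite{HSR} for $d \leq 5$, and asymptotically in the ranges recalled in the Introduction.

\begin{theorem}
Every linear MDS code of length $n$ and minimum distance $d \geq 2$ has stopping redundancy $S_{d-1}(n)$.
\end{theorem}

\begin{proof}
The dual code is MDS of dimension $d-1$. So each of its nonzero words has at most $d-2$ zeros, and every $(d-2)$-set is the zero set of one of its words.

Take a parity-check matrix with no stopping set of size less than $d$. The zero sets of its nonzero rows are flats of $U_{d-1,n}$, and they cover every nonempty set with at most $d-1$ points. By Proposition \ref{crit} and Theorem \ref{uniform}, there are at least $S_{d-1}(n)$ of them.

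Conversely, as in \cite{HS}, choose a dual word for each block of a smallest single-exclusion system. The resulting matrix has no stopping set of size less than $d$. By Lemma \ref{indep}, it has a triangular submatrix of order $d-1$ with nonzero diagonal, so its rows span the dual code.
\end{proof}

By Theorem \ref{matasym}, the stopping redundancy of an MDS code of dimension $k \geq 2$ and distance $d \geq 4$ is therefore $(1+o(1))\frac{2k+2}{2k+1}T_{d-1}(n)$ as $n \to \infty$, uniformly in $k$.

\subsection{Open problems}

The asymptotic value of $T_r(n)$ is unknown for every fixed $r \geq 4$ (see \cite{GKPW}). By Theorem \ref{matasym}, finding the asymptotic value of $\Dm(n,r)$ is equivalent to this problem of Tur\'an. We have not settled the following two questions either.

\begin{problem}
Is $\Dm(n,r) = \mindeg U_{r,n}$ for all $n$ and $r$? We have proved this for $n \geq 10r^3$, and otherwise only asymptotically.
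\end{problem}

\begin{problem}
Can the term $K/\sqrt{n}$ in Theorem \ref{main} be replaced by $K/n$?
\end{problem}

\end{document}
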